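# Zelevinsky and Langlands classifications for GL_m(D) without the banality hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mínguez and Sécherre realized the banal irreducible ℓ-modular representations of $GL_m(D)$ as socles and cosocles of standard modules. We remove the banality hypothesis. We determine exactly when a product of segment representations has socle $Z(\mathfrak m)$. We then construct explicit standard modules classifying all irreducible representations, with the two banal classifications as special cases. Finally, we show that the lifting theorem for banal representations is false, even in banal characteristic, and we give the correct criterion for the unramified line of $GL_n(F)$.

## 1. Introduction

Let $F$ be a non-archimedean local field of residue characteristic $p$, and let $D$ be a finite-dimensional central division $F$-algebra. Let $R$ be an algebraically closed field of characteristic $\ell\ne p$. We assume $\ell>0$, since in characteristic zero everything is banal. Representations are smooth $R$-representations of finite length of the groups $GL_m(D)$, and $\times$ denotes normalized parabolic induction.

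We use the notation of [MS13]. The *line* of a supercuspidal representation $\rho$ is the set of classes $\rho\nu_\rho^i$, $i\in\mathbb Z$. We write $e$ for its cardinality. All our segments $[a,b]=[a,b]_\rho$ have $\rho$ supercuspidal, which is automatic for banal segments. A segment is taken up to translation by $e\mathbb Z$, and the translates are its *representatives*.

A segment $\Delta$ *precedes* $\Delta'$, written $\Delta\prec\Delta'$, if they have representatives $[a,b]_\rho$ and $[a',b']_\rho$ with
$$a<a'\le b+1\le b'.$$
A sequence $(\Delta_1,\dots,\Delta_s)$ is *ordered* if $\Delta_i\not\prec\Delta_j$ for all $i<j$. A multisegment is *banal* if its support contains no entire line.

### Previously known results

- The main theorem of [MS13] concerns ordered sequences whose sum $\mathfrak m$ is banal. It says that $Z(\Delta_1)\times\dots\times Z(\Delta_s)$ has a unique irreducible subrepresentation $Z(\mathfrak m)$, and that $L(\Delta_1)\times\dots\times L(\Delta_s)$ has a unique irreducible quotient $L(\mathfrak m)$. Both have multiplicity one, and both constructions classify the banal representations. This extends work of Zelevinsky [Z] and Tadić [T].

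- Vignéras [V98] for $D=F$, and Mínguez–Sécherre [MS14] in general, classified all irreducible representations by multisegments. There $Z(\mathfrak m)$ is defined only as a *subquotient*. The introduction of [MS14] points out the lack of a modular Langlands quotient theorem. Droschl [D24] later determined the constituents of products of segment representations. He also proved that $\pi\times\sigma$ has irreducible socle when $\sigma$ and $\pi\times\pi$ are irreducible.

- For affine KLR algebras there are classifications by cuspidal systems [K, Mc, TW], made explicit in type A in [A+, MNSS]. Such algebras see only the representations with a given cuspidal support, which correspond to aperiodic multisegments. A stratification of the quiver Schur algebra for $e=2$ is obtained in [MM].

### New results

**Theorem A.** *Let $\Delta_1,\dots,\Delta_s$ be arbitrary segments, with sum $\mathfrak m$.*

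1. *The socle of $Z(\Delta_1)\times\dots\times Z(\Delta_s)$ is $Z(\mathfrak m)$ if and only if the sequence is ordered.*
2. *If the sequence is ordered, then $L(\Delta_1)\times\dots\times L(\Delta_s)$ has a unique irreducible quotient, and this quotient has multiplicity one.*

Many multisegments have no ordered form. By Theorem A, they require other standard modules, which we now define.

Fix a finite union $\Omega$ of lines. The *weight* of an irreducible representation is its supercuspidal support, and the weight of a multisegment is its support. We consider weights in $\mathbb N[\Omega]$.

Choose a *generic* function $c:\Omega\to\mathbb R$, meaning that its values are linearly independent over $\mathbb Q$, and extend it additively. The *slope* of a nonzero weight $\gamma$ is $\mu(\gamma)=c(\gamma)/|\gamma|$, where $|\gamma|$ is the number of its terms. An irreducible representation $\pi$ is *$c$-tempered* if $\mu(\sigma)\le\mu(\pi)$ for every constituent $\sigma\otimes\sigma'$ of a Jacquet module of $\pi$ along a standard maximal parabolic subgroup. This imitates Casselman's criterion.

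For $\Delta=[a,b]$ put
$$K(\Delta)=\{k\in[a,b]:\mu([a,k])\ge\mu(\Delta)\}.$$
Define a multisegment $\Delta^c$ of the same weight as follows.

- If $e$ does not divide the length of $\Delta$, call $\Delta$ *real*. Then $\Delta^c$ is obtained by cutting $\Delta$ after every $k\in K(\Delta)$.
- If $\Delta$ has length $ne$, call it *imaginary*. List $K(\Delta)+e\mathbb Z$ as $\dots<s_0<s_1<\cdots$, with $s_{i+j}=s_i+e$. Put $\Delta^c=\sum_{i=1}^j[s_i+1,s_{i+n}]$.

Extend $\Delta\mapsto\Delta^c$ additively to multisegments.

Split a multisegment $\mathfrak m$ into *blocks*: each real segment is a block by itself, and the imaginary segments with a given first term form one block. Number the blocks $\mathfrak b_1,\dots,\mathfrak b_s$ by weakly decreasing slope, and set
$$I_c(\mathfrak m)=Z(\mathfrak b_1^c)\times\dots\times Z(\mathfrak b_s^c).$$
Call $\mathfrak m$ *isoclinic* if all its segments have the same slope.

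**Theorem B.** *Let $c$ be generic.*

1. *For every multisegment $\mathfrak m$, the representation $I_c(\mathfrak m)$ has a unique irreducible subrepresentation $Z_c(\mathfrak m)$, independent of the numbering. It has multiplicity one, and it is the unique irreducible quotient of the product in the reverse order.*
2. *The map $\mathfrak m\mapsto Z_c(\mathfrak m)$ is a weight-preserving bijection from all multisegments on $\Omega$ to all irreducible representations with supercuspidal support in $\Omega$.*
3. *$Z_c(\mathfrak m)$ is $c$-tempered if and only if $\mathfrak m$ is isoclinic. In that case $I_c(\mathfrak m)$ is irreducible and equal to $Z(\mathfrak m^c)$.*
4. *On any given banal weight, one choice of $c$ gives the standard modules and the map $Z$ of [MS13]. Another choice gives, in the quotient form, the standard modules and the map $L$.*

There is no restriction on $\ell\neq p$ or on $e$. The cuspidal support may contain non-supercuspidal representations.

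For example, take $e=2$ and $c(\rho)<c(\rho\nu_\rho)$. Then $Z_c$ sends $[0,1]$, $[0]+[1]$ and $[1,2]$ respectively to $Z([0,1])$, to $Z([1,2])$, and to the cuspidal constituent of $\rho\times\rho\nu_\rho$.

Our last result concerns [MS13, Theorem 6.1], which asserts that every banal irreducible $\overline{\mathbb F}_\ell$-representation lifts to $\overline{\mathbb Q}_\ell$. This assertion for general linear groups is repeated in [D26]. It is false.

**Theorem C.** *Let $D=F$ and $R=\overline{\mathbb F}_\ell$. Let $e$ be the order modulo $\ell$ of the residue cardinality $q$, and let $\nu=|\cdot|_F$.*

1. *Let $\mathbf d=(d_1,\dots,d_k)$ with $1\le k<e$, and let $\gamma=\sum d_i[\nu^i]$, a banal weight. The following are equivalent:*
   - *(a) Every irreducible representation of weight $\gamma$ lifts.*
   - *(b) The integral intersection cohomology complexes of the orbit closures in the space of $\mathbf d$-dimensional representations of a quiver of type $A_k$ have no $\ell$-torsion in their stalks and costalks.*

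   *In particular, (a) holds for $\ell$ outside a finite set depending only on $\mathbf d$.*
2. *There is $C>1$ with the following property. For infinitely many $n$ there are primes $p$ and $\ell>C^{\sqrt n}$ such that $\ell$ is banal for $GL_n(\mathbb Q_p)$ and some irreducible $\overline{\mathbb F}_\ell$-representation of this group has no lift.*

**Sources of the methods.** We use the classification of [MS14] as an input. The use of slopes and the counting argument in §4 are adapted from [K, Mc, TW], and ribbons appear in the KLR setting in [A+]. Our determinants are modelled on the ladder determinants of Tadić and Lapid–Mínguez [LM]. The induction in §3 is in the spirit of the derivatives of Jantzen and Mínguez. The geometric input to Theorem C is entirely due to Williamson [W1, W2, W3].

## 2. Preliminaries

Let $\mathcal R$ be the Grothendieck ring under $\times$. Let $r:\mathcal R\to\mathcal R\otimes\mathcal R$ be the sum of the Jacquet functors $r_{(i,m-i)}$, $0\le i\le m$. Write $I(\mathfrak m)\in\mathcal R$ for the product of the $Z(\Delta)$ with $\Delta\in\mathfrak m$. The empty segment gives $1$.

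We use the following results of [MS14, §§1–2 and 5–9].

**(F1)** Supercuspidal support is well defined. The ring $\mathcal R$ is commutative and graded by weights, and $r$ is a coassociative graded ring homomorphism. A nonzero map $\pi\to\sigma\times\sigma'$ gives a nonzero map from the Jacquet module of $\pi$ to $\sigma\otimes\sigma'$. A nonzero map $\sigma'\times\sigma\to\pi$ gives a nonzero map from $\sigma\otimes\sigma'$ to that Jacquet module.

**(F2)** We have
$$rZ([a,b])=\sum_{k=a-1}^bZ([a,k])\otimes Z([k+1,b]).$$
If neither of any two members of a family of segments precedes the other, the product of the corresponding $Z(\Delta)$ is irreducible. Its factors may then be permuted. Both statements also hold with $L(\Delta)^\vee$ in place of $Z(\Delta)$.

**(F3)** The map $\mathfrak m\mapsto Z(\mathfrak m)$ is a weight-preserving bijection onto the irreducible representations. The representation $Z(\mathfrak m)$ occurs once in $I(\mathfrak m)$. If the $\mathfrak m_i$ lie on distinct lines, then $Z(\sum\mathfrak m_i)$ is the product of the $Z(\mathfrak m_i)$.

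**(F4)** For each weight $\gamma$ on a line there is a residually nondegenerate irreducible representation $\mathrm{St}(\gamma)$ of weight $\gamma$. It occurs in $I(\mathfrak m)$ only if all segments of $\mathfrak m$ have length one. For any $\mathfrak m$ on the line, let $\gamma_i$ be the sum of the $i$-th terms from the end of its segments. Then $\cdots\otimes\mathrm{St}(\gamma_2)\otimes\mathrm{St}(\gamma_1)$ occurs in a Jacquet module of $Z(\mathfrak m)$.

**(F5)** Over $\overline{\mathbb F}_\ell$, a supercuspidal $\rho$ has a lift $\tilde\rho$, and $Z([a,b]_{\tilde\rho})$ reduces to $Z([a,b]_\rho)$.

For a homogeneous $x\in\mathcal R$, call $\alpha$ a *left weight* of $x$ if $r(x)$ has a nonzero component whose first factor has weight $\alpha$. Every left weight of a product is a sum of left weights of the factors. Call a representation *SI* if its socle is irreducible and has multiplicity one.

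**Lemma 1.** *Let $X,Y$ be homogeneous and SI, with $X$ of weight $\alpha$. Suppose that whenever $\alpha=\alpha'+\alpha''$, with $\alpha'$ a left weight of $X$ and $\alpha''$ a left weight of $Y$, we have $\alpha''=0$. Then $X\times Y$ is SI, and $\operatorname{soc}X\otimes\operatorname{soc}Y$ occurs in $r(\operatorname{soc}(X\times Y))$.*

*Proof.* The component of $r(X\times Y)$ of left weight $\alpha$ is $[X]\otimes[Y]$. It contains $\operatorname{soc}X\otimes\operatorname{soc}Y$ exactly once. The Jacquet module of any irreducible subrepresentation of $X\times Y$ has a nonzero map to $X\otimes Y$, so it contains this constituent. Exactness of the Jacquet functor gives the result. ∎

On a fixed line, let $\mathrm{rk}_{[x,y]}(\mathfrak m)$ be the number of representatives of segments of $\mathfrak m$ that contain $[x,y]$, counted with multiplicity. These *ranks* determine $\mathfrak m$ by inclusion–exclusion. Their sum over all segments $[x,y]$ is
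$$N(\mathfrak m)=\sum_{\Delta\in\mathfrak m}\binom{\mathrm{length}(\Delta)+1}{2}.$$

The next lemma is part of a theorem of [D24]. We include a short proof.

**Lemma 2.** *If $Z(\mathfrak n)$ occurs in $I(\mathfrak m)$, then every rank of $\mathfrak n$ is at least the corresponding rank of $\mathfrak m$. In particular, $\mathfrak n=\mathfrak m$ or $N(\mathfrak n)>N(\mathfrak m)$.*

*Proof.* By (F3) we may work on one line. Let $\gamma_i$ be the weights attached to $\mathfrak n$ in (F4). By (F1), (F2) and (F4), the terms of $\mathfrak m$ can be distributed into slots of weights $\dots,\gamma_2,\gamma_1$ so that successive terms of a segment move strictly to the right.

A term in one of the last $t$ slots is therefore among the last $t$ terms of its segment. Counting the terms congruent to $x$ gives
$$\mathrm{rk}_{[x,x]}(\mathfrak n)-\mathrm{rk}_{[x,x+t]}(\mathfrak n)\le \mathrm{rk}_{[x,x]}(\mathfrak m)-\mathrm{rk}_{[x,x+t]}(\mathfrak m).$$
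Since $\mathrm{rk}_{[x,x]}$ depends only on the weight, the lemma follows. ∎

Thus the $I(\mathfrak m)$ form a basis of $\mathcal R$. Say that a homogeneous $x$ has *leading term* $\mathfrak m$ if $x-I(\mathfrak m)$ is a combination of $I(\mathfrak n)$ with $N(\mathfrak n)>N(\mathfrak m)$. This is equivalent to the same condition with $Z$ in place of $I$. Leading terms add under multiplication.

For $\Delta=[a,b]$ and $S\subset[a,b-1]$, let $\Delta_S$ be obtained by cutting $\Delta$ after each element of $S$. Put
$$E(\Delta,S)=\sum_{T\subset S}(-1)^{|S\setminus T|}I(\Delta_T).$$
Its leading term is $\Delta_S$.

**Lemma 3.**

1. *$E(\Delta,S)$ is effective, that is, the class of a representation.*
2. *Let $\Delta_1,\dots,\Delta_s$ lie on one line and have sum $\mathfrak m$. If $\Delta_i\prec\Delta_j$ for some $i<j$, then $Z(\Delta_1)\times\dots\times Z(\Delta_s)$ has a subrepresentation of class $I(\mathfrak m^*)$, with $N(\mathfrak m^*)>N(\mathfrak m)$.*

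*Proof.* After an unramified twist, $\rho$ is defined over $\overline{\mathbb F}_\ell$ [V96, II.4]. Both assertions are preserved by twisting and by extension of scalars. So assume $R=\overline{\mathbb F}_\ell$ and use (F5).

(1) In characteristic zero we have
$$I(\tilde\Delta_S)=\sum_{T\subset S}Z(\tilde\Delta_T)$$
(compare [Z, §2]). Indeed, the product of the terms of $\tilde\Delta$ is multiplicity free, because its cuspidal Jacquet module is. For $T\subset S$, the product attached to $\tilde\Delta_T$ embeds in the one attached to $\tilde\Delta_S$, with the pieces taken in increasing order. Lemma 2, whose proof also applies in characteristic zero, excludes other constituents. By Möbius inversion, $E(\Delta,S)$ is the reduction of $Z(\tilde\Delta_S)$.

(2) Choose lifts with $\tilde\Delta_i\prec\tilde\Delta_j$. Put each remaining lift on a line of its own, by twisting with unramified characters that are trivial modulo $\ell$. These remaining factors commute with all factors.

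In characteristic zero, $Z(\tilde\Delta_i)\times Z(\tilde\Delta_j)$ has the subrepresentation $Z(\tilde\Delta_i\cup\tilde\Delta_j)\times Z(\tilde\Delta_i\cap\tilde\Delta_j)$ [MS13, §5]. This gives a subrepresentation of the whole lifted product. Its intersection with the induced lattice is a saturated integral structure [V96, I.9.3], so its reduction embeds in the original product. Finally, replacing two linked segments by their union and intersection increases $N$. ∎

## 3. Proof of Theorem A

Factors on different lines commute. By Lemma 1 and (F3), we may therefore assume that there is only one line. If the sequence is not ordered, Lemmas 2 and 3(2) give a nonzero subrepresentation not containing $Z(\mathfrak m)$. This proves the necessity in (1).

Now assume that the sequence is ordered. Write $\langle\Delta\rangle$ for either $Z(\Delta)$ throughout or $L(\Delta)^\vee$ throughout. In the second case, read weights through the contragredient. We prove by induction on the total length that
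$$X=\langle\Delta_1\rangle\times\dots\times\langle\Delta_s\rangle$$
is SI, with socle $Z(\mathfrak m)$ in the first case. Assertion (2) then follows by duality. We may assume $s\ge2$.

The definition of $\prec$ gives two rules.

- **(P1)** If $W\prec\Delta$ and $\Delta$ is an initial part of $\Delta'$, then $W\prec\Delta'$.
- **(P2)** If $\Delta\prec W$ and $\Delta$ is a final part of $\Delta'$, then $\Delta'\prec W$.

Call a segment *short* if its length is less than $e$. A short segment does not precede itself. Two segments of lengths $n,n'\ge e$ precede each other, since the defining inequalities allow $\min(n,n')$ consecutive values of $a'$.

Hence $\Delta_1$ or $\Delta_s$ is short. We treat the first case. The second is its mirror image: exchange left with right and initial with final parts. The facts used below, namely (F2), Lemma 1 and Lemma 2, also hold in mirrored form.

**Step 1: choice of a segment.** The segment $\Delta_1$ is short and precedes no segment of $\mathfrak m$. Among the segments of $\mathfrak m$ with these two properties, choose $\Delta=[a,b]$ of minimal length. We claim:

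> $(*)$ Every representative $[x,y]$ of a segment of $\mathfrak m$ that contains $b$ or $b+1$ has $x\le a$.

Suppose that $x>a$. If $y>b$, then $\Delta\prec[x,y]$, which is excluded. If $y=b$, then $[x,y]$ is a proper final part of $\Delta$. By (P2) it precedes no segment of $\mathfrak m$, contradicting minimality. This proves $(*)$.

Since $\Delta$ is short, neither $a-1$ nor $b+1$ is congruent to an element of $[a,b]$. Consequently:

> $(**)$ If all terms of a segment occur in $\Delta$, and one of them is congruent to $b$, then the segment has a representative $[x,b]$ with $a\le x\le b$.

**Step 2: an embedding.** Let $J$ be the set of $j$ such that $\Delta_j=[a,b_j]$ with $b_j\ge b$, and let $k=|J|\ge1$. Put $\Delta_j'=[b+1,b_j]$ for $j\in J$, and $\Delta'_j=\Delta_j$ otherwise. Ignore empty segments. Let $\mathfrak m'=\sum\Delta'_j$ and $X'=\langle\Delta'_1\rangle\times\dots\times\langle\Delta'_s\rangle$.

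For $j\in J$, (F1) and (F2) give $\langle\Delta_j\rangle\hookrightarrow\langle\Delta\rangle\times\langle\Delta'_j\rangle$. If $i<j$, then $\Delta_i\not\prec\Delta$ by (P1), and $\Delta\not\prec\Delta_i$ by the choice of $\Delta$. So $\langle\Delta\rangle$ commutes with $\langle\Delta_i\rangle$. Treating the elements of $J$ in decreasing order, we obtain
$$X\hookrightarrow\langle\Delta\rangle^{\times k}\times X'.$$
The representation $\langle\Delta\rangle^{\times k}$ is irreducible by (F2).

**Step 3: the sequence $(\Delta'_j)$ is ordered.** Suppose that $\Delta'_i\prec\Delta'_j$ with $i<j$. By (P2), $\Delta_i\prec\Delta'_j$, so $j\in J$. Choose representatives $\Delta'_i=[x',y]\subset\Delta_i=[x,y]$ with $x'\le b\le y<b_j$.

By $(*)$ we have $x\le a$. If $x<a$, then $\Delta_i\prec\Delta_j$, which is excluded. If $x=a$, then $i\in J$ and $x'=b+1$, again a contradiction.

By induction, $X'$ is SI.

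**Step 4: $X$ is SI.** No initial part of a $\Delta'_j$ is of the kind described in $(**)$. For $j\in J$, this is because $\Delta'_j$ begins at $b+1$. For $j\notin J$, $(*)$ would force $x=a$ and hence $j\in J$.

Write the weight of $k\Delta$ as a left weight of $\langle\Delta\rangle^{\times k}$ plus a left weight of $X'$. All $k$ terms congruent to $b$ must then come from the $k$ copies of $\Delta$. These copies are therefore used entirely, and the left weight of $X'$ is zero.

By Lemma 1, $\langle\Delta\rangle^{\times k}\times X'$ is SI. So is its subrepresentation $X$, and $r(\operatorname{soc}X)$ contains $\langle\Delta\rangle^{\times k}\otimes\operatorname{soc}X'$.

**Step 5: identification of the socle.** Take $\langle\cdot\rangle=Z$ and write $\operatorname{soc}X=Z(\mathfrak n)$. By Lemma 2, the ranks of $\mathfrak n$ dominate those of $\mathfrak m$.

Property $(*)$ says that $\mathrm{rk}_{[a,b]}=\mathrm{rk}_{[b,b]}$ and $\mathrm{rk}_{[a,b+1]}=\mathrm{rk}_{[b+1,b+1]}$. The right sides depend only on the weight and always bound the left sides from above. So $\mathfrak n$ also satisfies $(*)$.

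By Step 4 and induction, $Z(\Delta)^{\times k}\otimes Z(\mathfrak m')$ occurs in $r(I(\mathfrak n))$. Hence we can remove from the segments of $\mathfrak n$ initial parts whose total weight is that of $k\Delta$, leaving a multisegment $\mathfrak n'$ such that $Z(\mathfrak m')$ occurs in $I(\mathfrak n')$. By $(*)$ and $(**)$, the removed parts are exactly $k$ copies of $\Delta$.

For both $(\mathfrak p,\mathfrak p')=(\mathfrak m,\mathfrak m')$ and $(\mathfrak p,\mathfrak p')=(\mathfrak n,\mathfrak n')$ we therefore have
$$\mathrm{rk}_{[x,y]}(\mathfrak p)=\begin{cases}\mathrm{rk}_{[x,y]}(\mathfrak p')&\text{if }x\notin[a,b]+e\mathbb Z,\\ k+\mathrm{rk}_{[x,y]}(\mathfrak p')&\text{if }a\le x\le y\le b,\\ \mathrm{rk}_{[b+1,y]}(\mathfrak p')&\text{if }a\le x\le b<y.\end{cases}$$
The last case uses $(*)$. By Lemma 2, the ranks of $\mathfrak m'$ dominate those of $\mathfrak n'$. So the ranks of $\mathfrak m$ dominate those of $\mathfrak n$, and $\mathfrak n=\mathfrak m$. ∎

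## 4. Proof of Theorem B

Call a homogeneous $x\in\mathcal R$ of weight $\gamma\neq0$ *tempered* if all its nonzero left weights have slope at most $\mu(\gamma)$. A product of tempered elements of the same slope is tempered. The constituents of an *effective* tempered element are tempered.

Since $c$ is generic, two weights have the same slope exactly when they are proportional. Let $\delta$ denote the sum of the elements of a line. Imaginary segments on that line have weights in $\mathbb N\delta$. The weight of a real segment determines the segment, and its largest and smallest coefficients along the line differ by exactly one. Hence an isoclinic multisegment is either $k\Delta$ with $\Delta$ real, or a sum of imaginary segments on one line.

### 4.1. Products of tempered representations

Order the nonzero weights lexicographically by $(\mu(\alpha),|\alpha|)$. This is a total order. A *datum* is a sequence $\tau=(\tau_1,\dots,\tau_s)$ of tempered irreducible representations with strictly decreasing slopes. Its *type* is its sequence of weights $(\gamma_1,\dots,\gamma_s)$. We order types of the same total weight lexicographically.

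**Lemma 4.** *Let $\tau$ be a datum and let $X=\tau_1\times\dots\times\tau_s$.*

1. *Suppose that $\tau'$ is a datum and that $\tau'_1\otimes\dots\otimes\tau'_{s'}$ occurs in a Jacquet module of $X$. Then either $\tau'$ has smaller type than $\tau$, or $\tau'=\tau$ and the multiplicity is one.*
2. *$X$ is SI. Its socle $\pi_\tau$ is the unique irreducible quotient of $\tau_s\times\dots\times\tau_1$.*
3. *The map $\tau\mapsto\pi_\tau$ is injective.*

*Proof.* The nonzero left weights of $Y=\tau_2\times\dots\times\tau_s$ have slope less than $\mu(\gamma_1)$. So the largest left weight of $X$ is $\gamma_1$, and the corresponding component of $r(X)$ is $\tau_1\otimes[Y]$. Induction on $s$ gives (1).

By (F1), $\tau_1\otimes\dots\otimes\tau_s$ occurs in the Jacquet module of every irreducible subrepresentation of $X$. The same holds for every irreducible quotient of the reversed product. Thus (1) implies (2).

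If $\pi_\tau=\pi_{\tau'}$, applying (1) in both directions gives $\tau=\tau'$. ∎

### 4.2. Ribbons and surjectivity

On a fixed line put $c_i=c(\rho\nu_\rho^i)$. Define $h(x,y)=Z([x+1,y])$ for $x\le y$, so that $h(x,x)=1$. Put $h(x,y)=0$ for $x>y$. Then (F2) reads
$$r\,h(x,y)=\sum_z h(x,z)\otimes h(z,y).\tag{4.1}$$

Let $\Delta=[x+1,y]$ be any segment, real or imaginary. For $x\le z\le y$ put
$$f(z)=\sum_{x<i\le z}(c_i-\mu(\Delta)).$$
Then $f(x)=f(y)=0$. Let $S=\{z:f(z)>0\}$ and $E(\Delta)=E(\Delta,S)$.

**Lemma 5.** *$E(\Delta)$ is effective and tempered.*

*Proof.* Effectivity is Lemma 3(1). Put $A=\{x\}\cup S$ and $B=S\cup\{y\}$. The submatrix $h_{A,B}$ is upper Hessenberg with ones on the subdiagonal. Expanding its determinant gives $\det h_{A,B}=E(\Delta)$. By (4.1) and the Cauchy–Binet formula,
$$rE(\Delta)=\sum_{U\subset[x,y],\ |U|=|A|}\det h_{A,U}\otimes\det h_{U,B}.$$
If $\det h_{A,U}\ne0$, its weight $\alpha$ satisfies
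$$c(\alpha)-\mu(\Delta)|\alpha|=\sum_{z\in U}f(z)-\sum_{z\in A}f(z).$$
This is at most zero, because the last sum is the sum of all positive values of $f$. ∎

**Proposition 6.**

1. *The map $\tau\mapsto\pi_\tau$ is a bijection from data to irreducible representations.*
2. *The number $t(\gamma)$ of tempered irreducible representations of weight $\gamma$ equals the number $i(\gamma)$ of isoclinic multisegments of weight $\gamma$.*
3. *Every irreducible representation with nonzero coefficient in a tempered element of $\mathcal R$ is tempered.*

*Proof.* For isoclinic $\mathfrak m$, the product $\prod_{\Delta\in\mathfrak m}E(\Delta)$ is effective and tempered. It is therefore a sum of tempered irreducible representations. It also equals $\pm I(\mathfrak m)$ plus a combination of $I(\mathfrak n)$ with $\mathfrak n$ having more segments. So these products are linearly independent, and $t(\gamma)\ge i(\gamma)$ for every $\gamma$.

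In the following sums, $\gamma=\gamma_1+\dots+\gamma_s$ runs over the decompositions with strictly decreasing slopes. Lemma 4(3) and (F3) give
$$\sum\prod_j t(\gamma_j)\le\#\{\text{irreducibles of weight }\gamma\}=\#\{\text{multisegments of weight }\gamma\}=\sum\prod_j i(\gamma_j).$$
Equality must hold term by term. This proves (1), and the term with $s=1$ proves (2).

For (3), subtract the tempered constituents and suppose that a nonzero tempered element $x$ remains. Choose a constituent $\pi_\tau$ of $x$ of maximal type. By Lemma 4(1), $\tau_1\otimes\dots\otimes\tau_s$ occurs in the Jacquet module of no other constituent of $x$. Hence $\gamma_1$ is a left weight of $x$. But $s\ge2$, so $\mu(\gamma_1)>\mu(x)$, a contradiction. ∎

**Corollary 7.** *If $\Delta$ is real and $k\geq1$, then*
$$E(\Delta)^k=Z(\Delta^c)^{\times k}=Z(k\Delta^c).$$
*This is the only tempered irreducible representation of its weight.*

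*Proof.* By Proposition 6(2), there is exactly one tempered irreducible representation of this weight, and $E(\Delta)^k$ is a multiple of it. The leading term of $E(\Delta)^k$ is $k\Delta^c$. So $Z(k\Delta^c)$ occurs in it with coefficient one. ∎

### 4.3. Imaginary weights

Fix a line, with sum $\delta$. Now let $f:\mathbb Z/e\to\mathbb R$ satisfy
$$f(z)-f(z-1)=c_z-\mu(\delta).$$
Its $e$ values are distinct by genericity. For $1\le j\le e$, let $S_j\subset\mathbb Z/e$ be the set on which $f$ takes its $j$ largest values. List the preimage $\tilde S_j\subset\mathbb Z$ as $\dots<s_0<s_1<\cdots$, and put
$$C(j,n)=\sum_{i=1}^j[s_i+1,s_{i+n}].$$
If $f(x)$ is the $j$-th largest value of $f$, then $[x+1,x+ne]^c=C(j,n)$. We call $j$ the *colour* of this segment. The blocks of a sum of imaginary segments are thus its parts of a given colour.

**Lemma 8.** *There are tempered elements $d(j,n)$ of weight $n\delta$, depending only on $S_j$ and $n$, with leading term $C(j,n)$. Put $d(j,0)=1$, and let $r^0$ be the part of $r$ whose left weights lie in $\mathbb N\delta$. Then*
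$$r^0d(j,n)=\sum_{i=0}^n d(j,i)\otimes d(j,n-i).\tag{4.2}$$

*Proof.* Work in the completion of $\mathcal R$ with respect to its grading. For $u,v\in\mathbb Z/e$, choose $x\equiv u$ and put
$$H_{uv}=\sum_{y\equiv v}h(x,y).$$
By (4.1), $rH_{uv}=\sum_wH_{uw}\otimes H_{wv}$.

Write $S=S_j$. Each monomial of $\det H_{S,S}$ is a product $\prod h(x_i,y_i)$ in which both the $x_i$ and the $y_i$ run once through the residues in $S$. Its weight is therefore constant along the line. Let $d(j,n)$ be $(-1)^{n(j-1)}$ times the component of $\det H_{S,S}$ of weight $n\delta$.

Cauchy–Binet gives
$$r\det H_{S,S}=\sum_{|U|=j}\det H_{S,U}\otimes\det H_{U,S}.$$
A weight $\alpha$ occurring in $\det H_{S,U}$ satisfies $c(\alpha)-\mu(\delta)|\alpha|=\sum_Uf-\sum_Sf$. This is at most zero, with equality only for $U=S$. This proves temperedness and (4.2).

It remains to find the leading term. Let $I(\mathfrak p)$ be a monomial of weight $n\delta$ in the determinant, and let $x\le y$. Exactly $n$ representatives of segments of $\mathfrak p$ contain $x$. Their right ends are distinct elements of $\tilde S_j$. Hence
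$$\mathrm{rk}_{[x,y]}(\mathfrak p)\ge\max\bigl(0,\ n-|\tilde S_j\cap[x,y-1]|\bigr).$$
For $\mathfrak p=C(j,n)$, those ends are the first $n$ elements of $\tilde S_j$ that are at least $x$. Equality then holds for all $[x,y]$. So $C(j,n)$ is the unique minimizer of $N$ among these monomials.

It occurs once in the expansion of the determinant. Its sign is that of rotation by $n$ on $\mathbb Z/j$, namely $(-1)^{n(j-1)}$. ∎

For a sum $\mathfrak m$ of imaginary segments on the line, let $d(\mathfrak m)$ be the corresponding product of the $d(j,n)$. It is tempered and has leading term $\mathfrak m^c$. By Proposition 6(3), $Z(\mathfrak m^c)$ is tempered.

The map $\mathfrak m\mapsto\mathfrak m^c$ is injective on these multisegments. Indeed, let $z$ be the element of $S_e\setminus S_{e-1}$, where $S_0=\emptyset$. Segments beginning at $z+1$ come only from the $C(e,n)$. Each $C(e,n)$ has exactly one such segment, and its length determines $n$. This recovers the part of colour $e$. Remove that part and continue with colour $e-1$, and so on.

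Proposition 6(2) now gives:

> **(4.3)** The tempered irreducible representations with weight in $\mathbb N\delta$ are exactly the $Z(\mathfrak m^c)$, where $\mathfrak m$ is a sum of imaginary segments on the line.

Let $\mathcal T$ be their span, including $1$. By unitriangularity, the $d(\mathfrak m)$ form a basis of $\mathcal T$. So $\mathcal T$ is the polynomial ring in the $d(j,n)$ with $n\ge1$. Grade it by $\mathbb N^e$, giving $d(j,n)$ degree $n$ in the $j$-th coordinate and degree zero in the others. Let $\mathcal T_j$ be the subring generated by the $d(j,n)$ with $j$ fixed.

**Lemma 9.** *If $\mathfrak b$ is a block of colour $j$, then $Z(\mathfrak b^c)\in\mathcal T_j$.*

*Proof.* By unitriangularity, it suffices to show that every constituent $Z(\mathfrak n)$ of every such $d(\mathfrak b)$ comes from a block of colour $j$. By (4.3), we can write $\mathfrak n=\sum_iC(j_i,n_i)$. The number of segments of $\mathfrak n$ beginning at $z+1$ is
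$$\beta_z(\mathfrak n)=\mathrm{rk}_{[z+1,z+1]}(\mathfrak n)-\mathrm{rk}_{[z,z+1]}(\mathfrak n)=\#\{i:z\in S_{j_i}\}.$$

Every monomial $I(\mathfrak p)$ of $d(\mathfrak b)$ has $\beta_z(\mathfrak p)=0$ for $z\notin S_j$. By Lemma 2, the same holds for $\mathfrak n$. Thus $j_i\le j$ for all $i$.

The displayed formula also shows that $\beta_z(\mathfrak n)$ is a weakly increasing function of $f(z)$. Choose another generic function $c'$ whose function $f'$ has the same set $S_j$, but orders its elements in the opposite way. This is possible because any strict ordering of the values of $f'$ is a nonempty open condition on $c'$.

The element $d(\mathfrak b)$ depends only on $S_j$ and on the lengths of the segments of $\mathfrak b$. So it is also $c'$-tempered. Applying Proposition 6(3) and (4.3) to $c'$ shows that $\beta_z(\mathfrak n)$ is weakly increasing in $f'(z)$ as well. It is therefore constant on $S_j$. This forces $j_i=j$ for all $i$. ∎

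**Proposition 10.** *Let $\mathfrak m$ be a sum of imaginary segments on the line, with blocks $\mathfrak b_i$. Then the product of the $Z(\mathfrak b_i^c)$ is irreducible and equal to $Z(\mathfrak m^c)$.*

*Proof.* The leading term of the product is $\mathfrak m^c$, so it suffices to prove irreducibility.

All nonzero left weights of elements of $\mathcal T$ have slope at most $\mu(\delta)$. Hence $r^0$ is multiplicative on $\mathcal T$. By (4.2), it is a cocommutative $\mathbb N^e$-graded map $\mathcal T\to\mathcal T\otimes\mathcal T$.

We use induction on the weight, and may assume that there are at least two blocks. By induction and Lemma 9, all irreducible representations in $\mathcal T$ of smaller weight are homogeneous for the $\mathbb N^e$-grading. Write the product as $\sigma\times\sigma'$, with $\sigma=Z(\mathfrak b_1^c)$. The representation $\sigma'$ is irreducible by induction.

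The degrees of $\sigma$ and $\sigma'$ involve disjoint sets of colours. So the component of $r^0(\sigma)r^0(\sigma')$ of bidegree $(\deg\sigma,\deg\sigma')$ is exactly $\sigma\otimes\sigma'$. Thus exactly one constituent $\pi$ of $\sigma\times\sigma'$ has $\sigma\otimes\sigma'$ in its Jacquet module, and $\pi$ has multiplicity one.

By (F1), every irreducible subrepresentation of $\sigma\times\sigma'$ is $\pi$. Every irreducible quotient lies in $\mathcal T$ and has $\sigma'\otimes\sigma$ in its Jacquet module. By cocommutativity, it also has $\sigma\otimes\sigma'$ in its Jacquet module, so it too is $\pi$.

The socle and the cosocle are therefore the same constituent of multiplicity one. Hence $\sigma\times\sigma'$ is irreducible. ∎

### 4.4. End of the proof

By Corollary 7 and (4.3), the map $\mathfrak m\mapsto Z(\mathfrak m^c)$ is a bijection from isoclinic multisegments to tempered irreducible representations.

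An arbitrary multisegment is uniquely a sum $\mathfrak m_1+\dots+\mathfrak m_s$ of isoclinic multisegments with strictly decreasing slopes. Corollary 7 and Proposition 10 give
$$I_c(\mathfrak m)\simeq Z(\mathfrak m_1^c)\times\dots\times Z(\mathfrak m_s^c),$$
and likewise for the reversed product. Assertions (1), (2) and (3) now follow from Lemma 4 and Proposition 6(1).

For (4), number each line so that the given banal weight is supported in $[1,e-1]$. All segments concerned are then real and have representatives in this interval. The relation $\prec$ can be tested on these representatives.

Suppose that $c_1<\dots<c_{e-1}$ on every line. Then $\Delta^c=\Delta$, and $\Delta\prec\Delta'$ implies $\mu(\Delta)<\mu(\Delta')$. So $I_c(\mathfrak m)$ is an ordered product of the $Z(\Delta)$, and $Z_c=Z$ on this weight.

Suppose instead that $c_1>\dots>c_{e-1}$ on every line. The left weights of $L(\Delta)$ are those of the final parts of $\Delta$, so $L(\Delta)$ is tempered. It equals $Z(\Delta^c)$ by Corollary 7. The reversed product is then an ordered product of the $L(\Delta)$, and $Z_c=L$ on this weight. ∎

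## 5. Proof of Theorem C

Let $n=\sum d_i$. Let $\tilde\gamma=\sum d_i[\nu^i]$, now over $\overline{\mathbb Q}_\ell$. Write $\mathrm{Irr}(\gamma)$ and $\mathrm{Irr}(\tilde\gamma)$ for the sets of irreducible representations of these weights. Since $\gamma$ is banal, every member of $\mathrm{Irr}(\gamma)$ has cuspidal support $\gamma$ [MS13, §4].

We use the following published results.

**(H1)** Since $\ell\nmid q(q-1)$, taking Iwahori invariants is exact and commutes with reduction. Over either field, it gives a bijection from the irreducible representations with the given cuspidal support to the simple modules of the affine Hecke algebra $H_n(q)$ with the corresponding central character [V96, V98, MS14].

**(H2)** Over either field, these simple modules are in dimension-preserving bijection with the graded simple modules, up to shift, of the KLR algebra of dimension vector $\mathbf d$ [BK, R]. The quiver has type $A_k$ because $k<e$.

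**(H3)** The graded simple modules of this KLR algebra are absolutely simple [KL], and its decomposition matrix is square and unitriangular [KR]. This matrix is the identity if and only if (b) holds [W1, Theorem 3.7]. The orientation of the quiver is arbitrary.

**(H4)** For $\mathbf d=(1,2,\dots,u,\dots,2,1)$, condition (b) implies that the intersection cohomology complexes of Schubert varieties in the flag variety of $GL_u(\mathbb C)$ have no $\ell$-torsion in their stalks and costalks [W1, §4.1]. On the other hand, there is $C>1$ such that, for all large $u$, such torsion occurs for some prime $\ell>C^u$ [W2, Theorem 1.1; W3].

**Step 1: lifts may be chosen in $\mathrm{Irr}(\tilde\gamma)$.** Let $\tilde\pi$ be any lift of $\pi\in\mathrm{Irr}(\gamma)$. It is irreducible and has Iwahori-fixed vectors. Its cuspidal support therefore consists of integral unramified characters, whose reductions form $\gamma$. Write each of them as $\chi\nu^i$, with $1\le i\le k$ and $\chi$ trivial modulo $\ell$.

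If $\chi\nu^i=\chi'\nu^{i'+1}$, then $i\equiv i'+1 \pmod e$. Since $k<e$, this gives $i=i'+1$ and $\chi=\chi'$. So characters with different $\chi$ are never adjacent. By [Z, §8],
$$\tilde\pi\simeq\prod_\chi\chi Z(\tilde{\mathfrak m}_\chi),$$
where $\sum_\chi\tilde{\mathfrak m}_\chi$ has weight $\tilde\gamma$. The untwisted product $\prod_\chi Z(\tilde{\mathfrak m}_\chi)$ has the same reduction $\pi$. It is thus irreducible, and it is a lift in $\mathrm{Irr}(\tilde\gamma)$.

**Step 2: a dimension count.** Let $M$ be the reduction matrix, with rows indexed by $\mathrm{Irr}(\tilde\gamma)$ and columns by $\mathrm{Irr}(\gamma)$. Reduction sends the basis $I(\tilde{\mathfrak m})$ bijectively to the basis $I(\mathfrak m)$. So $M$ is square and invertible, with entries in $\mathbb N$. By Step 1, (a) holds if and only if $M$ is a permutation matrix.

Let $\Sigma_0$ and $\Sigma_\ell$ be the sums of the dimensions of the Iwahori invariants over $\mathrm{Irr}(\tilde\gamma)$ and $\mathrm{Irr}(\gamma)$ respectively. Every column sum of $M$ is at least one, and all column sums equal one exactly when $M$ is a permutation matrix. By (H1), it follows that (a) is equivalent to $\Sigma_0=\Sigma_\ell$.

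By (H2), these two numbers are the sums of the dimensions of the simple KLR modules in characteristics $0$ and $\ell$. By (H3), they are equal if and only if (b) holds. There are finitely many orbits, and the stalks and costalks are finitely generated, so (b) fails for only finitely many $\ell$. This proves (1).

**Step 3: counterexamples.** Take $u$ large, and take $\mathbf d$ and $\ell>C^u$ as in (H4). Then $n=u^2$ and $k=2u-1$, and we may assume $\ell-1>n$.

By Dirichlet's theorem, choose a prime $p$ that is a primitive root modulo $\ell$, and let $F=\mathbb Q_p$. Then $e=\ell-1>n\ge k$, so $\ell$ is banal for $GL_n(\mathbb Q_p)$. Condition (b) fails by (H4), so (a) fails. This proves (2). ∎

**Remark.** The last step of the proof of [MS13, Theorem 6.1] identifies the reduction of the image of a map of lattices with the image of the reduced map. In general the first only surjects onto the second, since the image need not be saturated. The classification theorems of [MS13] do not depend on that step.
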